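# MEMORYLESS RETURNS AND OPTIMAL FINITE-STATE CLOCKS

Claude

*Autonomous unpublished manuscript*

Let $T$ be the absorption time of a Markov chain with $d$ nonabsorbing states. We study the largest possible value of $\mathbb P(T=L)$. We prove that it equals $m^m/(m+1)^{m+1}$, where $m=\lceil L/d\rceil-1$, whenever $d$ divides $L$ and whenever $L/d$ exceeds an absolute constant. The maximum is attained by a directed cycle with one exit. In these ranges this proves the conjecture, due to Budroni, Vitagliano and Woods and to Vieira and Budroni, that cyclic models are the best classical clocks. It also shows that the sharp asymptotic constant in the hitting time bound of Norris, Peres and Zhai is $1/e$. The proof splits off a geometric number of excursions and then assigns a phase to each state. We also show that a $d$-state machine emits a word of deterministic complexity $D$ with probability at most $d/(eD)+82(d/D)^2$. The first term cannot be improved.

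**1. Introduction.** This paper is about how well a finite Markov chain can keep time. A clock is a Markov chain with at most $d$ ordinary states and one absorbing state. It ticks at the absorption time $T$. If $L\le d$, a clock can tick at time $L$ with certainty, by counting. If $L>d$, it has to rely on chance. We write $\Omega(L,d)$ for the largest value of $\mathbb P(T=L)$ over all such clocks.

This quantity is of interest for two reasons. It is the largest atom that a hitting time can have at $L$ in a chain with $d+1$ states. It is also the classical benchmark against which quantum clocks with the same amount of memory are measured. On the basis of numerical optimization, Budroni, Vitagliano and Woods (2021) and Vieira and Budroni (2022) conjectured that the maximum is attained by a multicyclic model. Such a model consists of identical directed cycles in series, possibly together with a deterministic segment.

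Our main result is the formula

$$\Omega(L,d)=\frac{m^m}{(m+1)^{m+1}},\qquad m=\lceil L/d\rceil-1. \tag{1.1}$$

We prove it for every $d$ and every $L>m_0d$, where $m_0$ is an absolute constant, and also for every multiple $L$ of $d$. A single cycle attains this value, so the conjecture holds in both cases. For all $L\ge d$ we obtain the upper bound in which $m$ is replaced by $L/d-1$.

The proof has two parts. The number of returns to a state is geometric, and it is independent of the lengths of the excursions. Once these lengths are given, at most one value of this number makes the clock tick at time $L$. Applied to a frequently visited state, this observation gives the general upper bound.

Rounding $L/d$ up to an integer is harder. We first show that a nearly optimal clock is nearly periodic, with a period $k$ close to $d$. We then give each state a phase, namely the most likely residue modulo $k$ of its remaining lifetime. A path that respects the phases and survives until time $L$ must return to one particular state at least $m$ times. A path that violates them ends in the right residue class with probability at most $1/2$, and we show that nothing can make up for this loss.

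In the final section we consider machines that must emit an arbitrary prescribed word. Vieira and Budroni (2022) conjectured that, among words of a given deterministic complexity $D$, the word $0\cdots01$ of a clock is the easiest to emit. We prove this up to a factor $1+O(d/D)$.

Formula (1.1) is an exact identity, and $m_0$ does not depend on $d$. Our results do, however, stop short of the full multicyclic conjecture. We do not compute $m_0$, and for $d<L\le m_0d$ with $d\nmid L$ we obtain only upper and lower bounds.

The closest earlier result that we know is due to Norris, Peres and Zhai (2017). They proved that a hitting time in an $n$-state chain equals $t>n$ with probability at most $n/t$. They also showed, using a cycle with a rare exit, that this is sharp up to a constant factor. Our counting of visits is in the spirit of their argument. The support for the multicyclic conjecture in the papers cited above comes from small values of $d$ and $L$. For the related problem of minimizing the variance of an absorption time, see Aldous and Shepp (1987).

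Section 2 fixes notation. Section 3 contains the decomposition into excursions and the general bound. Formula (1.1) is proved for large $L/d$ in Section 4, and arbitrary words are treated in Section 5.

**2. Basic notation.** A *$d$-state clock* consists of a set $S$ with at most $d$ elements, a substochastic matrix $Q$ on $S$, and an initial state $x_0\in S$. The chain $(X_t)_{t\ge0}$ moves according to $Q$, and jumps to an absorbing state $\partial$ with the remaining probability. Its *lifetime* is $T=\min\{t;X_t=\partial\}$. A random initial state would not increase $\Omega(L,d)$.

We write $\mathbb P_y$ for the law of the chain started at $y$, and $\mathbb P=\mathbb P_{x_0}$. The number of visits to $x$ is $V_x$, so that $T=\sum_{x\in S}V_x$. The expectation of $Y$ on an event $A$ is written $\mathbb E(Y;A)$.

A clock is *transient* if $T<\infty$ almost surely from every state. Replacing $Q$ by $(1-\varepsilon)Q$ makes any clock transient, and $\mathbb P(T=L)$ is continuous in $Q$. It is therefore enough to prove upper bounds for transient clocks.

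For $\mu\ge0$, let

$$b(\mu)=\max_{0\le c\le1}(1-c)c^\mu=\frac{\mu^\mu}{(\mu+1)^{\mu+1}},$$

with $b(0)=1$. The function $b$ is decreasing. Since $(1+1/\mu)^\mu\le e\le(1+1/\mu)^{\mu+1}$,

$$\frac1{e(\mu+1)}\le b(\mu)\le\min\Big\{\frac1{\mu+1},\frac1{e\mu}\Big\}. \tag{2.1}$$

In particular, $j(1-c)c^j\le1/e$ for all $j\ge0$ and $c\in[0,1]$.

**3. Memoryless returns.** We first record the standard decomposition of a path at its visits to a state.

LEMMA 3.1. *Consider a transient $d$-state clock and a state $x$ with $\rho=\mathbb P(V_x\ge1)>0$. Let $c=\mathbb P_x(V_x\ge2)<1$. There are independent integer-valued random variables $N,R',R'',Y_1,Y_2,\ldots$ with the following properties.*

(i) *$\mathbb P(N=j)=(1-c)c^j$ for $j\ge0$, and the $Y_i$ are positive and identically distributed.*

(ii) *Let $Z_j=R'+R''+Y_1+\cdots+Y_j$. Given $V_x\ge1$, the pair $(V_x-1,T)$ is distributed as $(N,Z_N)$.*

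(iii) *Each of $R'$ and $R''$ is identically zero or is the lifetime of a $d$-state clock. If $\rho<1$, then $T$ given $V_x=0$ is the lifetime of a $(d-1)$-state clock.*

*Fix $L$. Let $J$ be the unique index with $Z_J=L$, and let $J=\infty$ if there is none. Then*

$$\mathbb P(T=L,V_x=j+1)=\rho(1-c)c^j\,\mathbb P(J=j)\qquad\forall j\ge0. \tag{3.1}$$

PROOF. Let $R'$ be the time of the first visit to $x$, and let $R''$ be the time from the last visit to absorption. Let the $Y_i$ have the law of the return time to $x$, given that it is finite; if $c=0$, take $Y_i=1$. The strong Markov property gives (i) and (ii), and (3.1) follows.

For (iii), let $h(y)=\mathbb P_y(V_y'\ge1)$, where $V_y'$ denotes the number of visits to $x$ of the chain started at $y$. If $x\ne x_0$, then $R'$ is the lifetime for the matrix $Q(y,z)h(z)/h(y)$ on $\{y\neq x;h(y)>0\}$. Given $V_x=0$, the chain has the matrix $Q(y,z)(1-h(z))/(1-h(y))$ on $\{y;h(y)<1\}$. If we add to the latter clock an initial state $x$ with row $Q(x,z)(1-h(z))/(1-c)$, its lifetime is distributed as $R''$. □

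THEOREM 3.2. *For all $L\ge d\ge1$,*

$$b(\lceil L/d\rceil-1)\le\Omega(L,d)\le b(L/d-1)\le d/L. \tag{3.2}$$

*In particular, (1.1) holds whenever $d$ divides $L$.*

PROOF. Let $m=\lceil L/d\rceil-1$ and $\ell=L-md\in\{1,\ldots,d\}$. Consider the clock which moves from $i$ to $i+1$ for $1\le i<d$, and which moves from $d$ to $1$ with probability $m/(m+1)$ and to $\partial$ otherwise. Start it at $d-\ell+1$. It ticks at time $L$ exactly when it makes $m$ transitions from $d$ to $1$, which has probability $b(m)$.

For the upper bound, we fix $L$ and use induction on $d$. The case $L=d$ is trivial, so let $L>d$. Take a transient clock with $\mathbb P(T=L)>0$. Some state $x$ satisfies $\mathbb E(V_x\mid T=L)\ge L/d$. Apply Lemma 3.1 to this state, and put

$$A=\{T=L,V_x\ge1\},\qquad \mu=\mathbb E(V_x-1\mid A)\ge L/d-1>0.$$

Then $c>0$. By (3.1) and Jensen's inequality,

$$\rho\ \ge\ \rho\sum_{j\ge0}\mathbb P(J=j)=\frac{\mathbb P(A)}{1-c}\,\mathbb E\big(c^{-(V_x-1)}\mid A\big)\ \ge\ \frac{\mathbb P(A)}{(1-c)c^{\mu}}.$$

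Hence $\mathbb P(A)\le\rho\,b(\mu)\le\rho\,b(L/d-1)$. If $\rho=1$, as is the case when $d=1$, this is the required bound. Otherwise, Lemma 3.1(iii) and the induction hypothesis give

$$\mathbb P(T=L,V_x=0)\le(1-\rho)\,b\big(L/(d-1)-1\big)\le(1-\rho)\,b(L/d-1),$$

and we add the two estimates. The last inequality in (3.2) follows from (2.1). □

REMARK 3.1. Let $\tau_y$ be the hitting time of a state $y$ in any Markov chain with $n\ge2$ states. Taking $d=n-1$ gives

$$\mathbb P_x(\tau_y=t)\le\frac{n-1}{e(t-n+1)}\qquad\forall t\ge n.$$

By the lower bound in (3.2), the maximum over all chains is asymptotic to $(n-1)/(et)$ as $t/n\to\infty$, uniformly in $n$. This identifies the constant in the theorem of Norris, Peres and Zhai (2017).

**4. Optimality of the cycle.** We now remove the divisibility condition when $L/d$ is large.

THEOREM 4.1. *There is an absolute constant $m_0$ such that*

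$$\Omega(L,d)=b(\lceil L/d\rceil-1)\qquad\forall d\ge1,\ L>m_0d.$$

Suppose that this is false. Then there is a sequence of transient clocks, with parameters $d$, $L$ and $m$, such that

$$m\to\infty,\qquad md<L\le(m+1)d,\qquad p=\mathbb P(T=L)>b(m). \tag{4.1}$$

All limits below are taken along this sequence, and nothing is assumed about the growth of $d$. By (2.1) and (3.2),

$$\frac1{e(m+1)}<p\le\frac1{e(m-1)}. \tag{4.2}$$

LEMMA 4.2. *Under (4.1), $\liminf\mathbb P(T\ge L)\ge1/e$. Moreover, there are positive integers $k\ge(1-o(1))d$ such that*

$$\mathbb P(T>k)\to1,\qquad\mathbb P(T\equiv L\bmod k)\to1.$$

PROOF. Choose $x$ with $\mathbb E(V_x;T=L)\ge pL/d>mp$, and use the notation of Lemma 3.1.

1. *The number of excursions.* By (3.1) and (4.2),

$$\rho\sum_{j\ge0}j(1-c)c^j\,\mathbb P(J=j)\ge(m-1)p\ge\frac1e\Big(1-\frac2m\Big).$$

Thus $c>0$. Let $\lambda=-\log c\ge1-c$, and let $\psi(u)=ue^{-u}$ with $\psi(\infty)=0$. The left-hand side is at most $\rho\,\mathbb E\psi(\lambda J)$. Since $\psi$ attains its maximum $1/e$ only at $u=1$,

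$$\rho\ge1-2/m,\qquad\mathbb P(J=\infty)\le2/m,\qquad\lambda J\to1\text{ in probability}. \tag{4.3}$$

In particular, $\mathbb Ec^J\to1/e$. The first assertion follows, since

$$\mathbb P(T\ge L)\ge\rho\,\mathbb P(N\ge J)=\rho\,\mathbb Ec^J.$$

Lemma 3.1(iii) and (3.2) give $\mathbb P(T=L,V_x=0)\le(1-\rho)/m=o(1/m)$. Summing (3.1) over $j$ therefore yields $p=\rho(1-c)\mathbb Ec^J+o(1/m)$. Comparing this with (4.2), we obtain

$$m(1-c)\to1,\qquad J/m\to1\text{ in probability}. \tag{4.4}$$

2. *The length of an excursion.* Let $g(y)=\mathbb P(Y_1>y)$. The events $\{Z_{j-1}<L<Z_j\}$, $j\ge1$, are disjoint subsets of $\{J=\infty\}$. Exchanging $Y_j$ and $Y_{j+1}$, and then using the symmetry of $\{J=j\}$ in $Y_1,\ldots,Y_j$, we get

$$\begin{aligned}\mathbb P(Z_{j-1}<L<Z_j)&\ge\mathbb P(Z_{j-1}+Y_{j+1}=L,\ Y_j>Y_{j+1})\\&=\mathbb E(g(Y_j);J=j)=\frac1j\,\mathbb E\Big(\sum_{i=1}^jg(Y_i);J=j\Big).\end{aligned}$$

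Let $U=\sum_{i\le m/2}g(Y_i)$. Summing over $m/2\le j\le2m$ and using (4.3) gives

$$\mathbb E(U;\ m/2\le J\le2m)\le4.$$

The event here has probability tending to 1, and $\operatorname{Var}U\le\mathbb EU$. If $\mathbb EU$ were unbounded, Chebyshev's inequality would contradict the last display. Hence $\mathbb P(Y_1\ne Y_2)=2\,\mathbb Eg(Y_1)=O(1/m)$.

Let $k$ be a most likely value of $Y_1$. Then, for some constant $C$,

$$\mathbb P(Y_1\ne k)\le\mathbb P(Y_1\ne Y_2)\le C/m. \tag{4.5}$$

Thus $\mathbb P(T>k)\ge\rho c\,\mathbb P(Y_1=k)\to1$. Also, for large $m$, the event $F=\{Y_1=\cdots=Y_{2m}=k\}$ has probability at least some constant $\gamma>0$.

3. *The size of $k$.* Fix $\delta,\varepsilon\in(0,1/2)$. Given $R''$ and the $Y_i$, the event $|J-m|\le\varepsilon m$ restricts $R'$ to at most $2\varepsilon m+1$ values. For large $m$, Lemma 3.1(iii) and (3.2) show that each value $r\ge\delta L$ has probability at most $d/r\le1/(\delta m)$. By (4.4), it follows that $\limsup\mathbb P(R'\ge\delta L)\le2\varepsilon/\delta$. Since $\varepsilon$ is arbitrary, $R'/L\to0$ in probability. The same holds for $R''$.

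For large $m$, the events $F$, $\{R'+R''\le\delta L\}$ and $\{J\le(1+\delta)m\}$ therefore intersect. On their intersection, $L=Z_J\le\delta L+(1+\delta)mk$. Hence $k\ge(1-o(1))L/m\ge(1-o(1))d$.

4. *The residue of $T$.* All congruences are modulo $k$. By (4.5), the probability that $Y_i\ne k$ for some $i$ with $|i-m|\le\varepsilon m$ is at most $C(2\varepsilon+1/m)$. Together with (4.4), this shows that $\mathbb P(Z_m\equiv L)\to1$. Since $F$ is independent of $Z_0$,

$$\gamma\,\mathbb P(Z_0\not\equiv L)\le\mathbb P(Z_m\not\equiv L)\to0.$$

Consequently $\mathbb P(Y_1+\cdots+Y_m\not\equiv0)\to0$. This probability is at least

$$m\,\mathbb P(Y_1\not\equiv0)\,\mathbb P(Y_1=k)^{m-1}\ge\gamma m\,\mathbb P(Y_1\not\equiv0),$$

so $\mathbb P(Y_1\not\equiv0)=o(1/m)$. As $\mathbb EN=O(m)$ by (4.4), we conclude that

$$\mathbb P(T\not\equiv L)\le1-\rho+\mathbb P(Z_0\not\equiv L)+\mathbb E(N)\,\mathbb P(Y_1\not\equiv0)\to0.\qquad□$$

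PROOF OF THEOREM 4.1. Assume (4.1), take $k$ from Lemma 4.2, and let $m$ be large. Congruences are again modulo $k$.

1. *Phases.* For $y\in S$, let the phase $\varphi(y)$ be a residue $r$ that maximizes $\mathbb P_y(T\equiv r)$, and put $\varphi(\partial)=0$. By Lemma 4.2, $\varphi(x_0)\equiv L$. A transition from $y\in S$ to $z$ is *regular* if $\varphi(z)\equiv\varphi(y)-1$. A path is regular if all its transitions are. Let $I$ be the event that an irregular transition occurs.

Suppose that the first irregular transition arrives at $z$ at time $t$. Then $\varphi(z)\not\equiv L-t$, so the remaining lifetime is congruent to $L-t$ with probability at most $1/2$. Therefore

$$\mathbb P(I,\,T\equiv L)\le\tfrac12\mathbb P(I),\qquad\mathbb P(I)\le2\,\mathbb P(T\not\equiv L)\to0. \tag{4.6}$$

With probability tending to 1, the path is regular and $T>k$. Such a path visits states in $S$ of all $k$ phases. Hence $k\le d$, and $d-k=o(d)$.

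Call a phase *simple* if exactly one state of $S$ has that phase. At most $d-k$ phases are not simple, and at most $2(d-k)$ states have such phases. If $y$ has a simple phase, then every regular path with $T>k$ visits $y$. The strong Markov property gives $\mathbb P(I)\ge\mathbb P(I^c,T>k)\,\mathbb P_y(I)$, so $\mathbb P_y(I)\to0$ uniformly over these states. Thus

$$\sum_{y\in S}\mathbb P_y(I)=o(d). \tag{4.7}$$

2. *A bottleneck.* The $d-k+1$ residues $L-t$, $0\le t\le d-k$, are distinct. One of them, say $L-t_*$, is therefore simple. Let $x_*$ be the state with this phase. Since $t_*+mk\le md<L$, every regular path with $T\ge L$ is at $x_*$ at the times

$$t_*,\ t_*+k,\ \ldots,\ t_*+mk. \tag{4.8}$$

Every regular closed path passes through $x_*$, and every regular excursion from $x_*$ has length exactly $k$.

Let $a<1$ be the probability that the chain started at $x_*$ begins with a regular excursion. By (4.8), $\mathbb P(T\ge L)\le\mathbb P(I)+a^m$. Lemma 4.2 and (4.6) now give

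$$\beta:=m(1-a)\le-m\log a\le1+o(1). \tag{4.9}$$

3. *The reduced path.* Delete from the path all regular excursions from $x_*$. Let $\omega$ be the resulting path, $|\omega|$ its lifetime, and $v$ its number of visits to $x_*$. Each path with reduction $\omega$ arises in exactly one way by inserting a finite sequence of regular excursions at each of these $v$ visits. Hence, given $\omega$,

$$T=|\omega|+k(G_1+\cdots+G_v),$$

where the $G_i$ are independent and $\mathbb P(G_i=j)=(1-a)a^j$. Both the event $I$ and the residue of $T$ are determined by $\omega$.

If $\omega$ is regular, then $v\le1$. By (4.8), $T=L$ then requires that $v=1$ and that $G_1$ takes one particular value, which is at least $m$. Therefore

$$\mathbb P(I^c,\,T=L)\le(1-a)a^m\,\mathbb P(I^c)\le b(m)\,\mathbb P(I^c). \tag{4.10}$$

Now let $\omega$ be irregular, and put $H=\{v\le1,|\omega|>L/2\}$. Outside $H$, the event $T=L$ is possible in only two cases. If $v\ge2$, we condition on $G_3,\ldots,G_v$ and get

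$$\mathbb P(T=L\mid\omega)\le\max_{j\ge0}\,(j+1)(1-a)^2a^j\le\frac{\beta}{eam}.$$

If $v=1$ and $|\omega|\le L/2$, then $G_1$ must take one particular value, which is at least $L/(2k)\ge m/2$. In this case,

$$\mathbb P(T=L\mid\omega)\le(1-a)a^{m/2}\le\frac{\beta e^{-\beta/2}}m.$$

By (4.9), both bounds are at most $(e^{-1/2}+o(1))/m$. The conditional probability vanishes unless $|\omega|\equiv L$. So (4.6) gives

$$\mathbb P(I\cap H^c,\,T=L)\le\Big(\frac1{2\sqrt e}+o(1)\Big)\frac{\mathbb P(I)}m. \tag{4.11}$$

4. *Long stretches that avoid $x_*$.* Call a visit to $y\in S\setminus\{x_*\}$ *idle* if it is at least the third visit to $y$ since the latest visit to $x_*$, or since the start if $x_*$ has not yet been visited. Let $W_y$ be the number of idle visits to $y$.

On $H$, the path $\omega$ consists of at most one visit to $x_*$ and at most two stretches that avoid $x_*$. Each stretch contains at most $2(d-1)$ visits that are not idle. Hence $\sum_yW_y\ge L/2-4d\ge L/3$ on $H$.

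By the Markov property,

$$\mathbb E(W_y;T=L)=\sum_{t<L}\mathbb P(\text{idle visit to }y\text{ at time }t)\,\mathbb P_y(T=L-t)\le\mathbb P(W_y\ge1).$$

A closed path that avoids $x_*$ contains an irregular transition. So if $W_y\ge1$, the chain makes an irregular transition, is then at $y$, and makes another irregular transition after that. The strong Markov property gives $\mathbb P(W_y\ge1)\le\mathbb P(I)\,\mathbb P_y(I)$. By (4.7),

$$\mathbb P(H,\,T=L)\le\frac3L\,\mathbb P(I)\sum_y\mathbb P_y(I)=o(1/m)\,\mathbb P(I). \tag{4.12}$$

5. *Conclusion.* We have $1/(2\sqrt e)<1/e$, while $mb(m)\to1/e$. For large $m$, (4.11) and (4.12) therefore imply that $\mathbb P(I,T=L)\le b(m)\,\mathbb P(I)$. Adding (4.10) gives $p\le b(m)$, which contradicts (4.1). □

REMARK 4.1. Some restriction on $L/d$ is necessary. Take $d\ge2$ states in series, each with holding probability $1/(d+1)$. Then

$$\mathbb P(T=d+1)=\Big(\frac d{d+1}\Big)^{d+1}>\frac14=b(1).$$

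This is one of the multicyclic models. We do not know whether $m_0=2$ is admissible.

**5. Application to arbitrary words.** A *$d$-state generator* is a Markov chain on at most $d$ states which emits a letter from a finite alphabet at each step. The joint law of the letter and the next state depends only on the current state.

Following Vieira and Budroni (2022), the *deterministic complexity* $D(w)$ of a nonempty word $w$ is the least number of states of a generator whose output begins with $w$ almost surely. It is at most the length of $w$. The word $0^{L-1}1$ has complexity $L$, and the largest probability with which a $d$-state generator emits it is $\Omega(L,d)$.

A nonempty word is *primitive* if it is not a power of a shorter word. We use two standard facts; see Lothaire (1983), Chapter 1. Two nonempty words commute if and only if they are powers of the same primitive word. A primitive word $u$ occurs in $u^\infty=uuu\cdots$ only at shifts which are multiples of its length $|u|$.

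THEOREM 5.1. *Let $w$ be a word with $D(w)=D$. The output of any $d$-state generator begins with $w$ with probability at most*

$$\frac{d}{eD}+82\Big(\frac dD\Big)^2.$$

PROOF. Let $A$ be the event in question, $p=\mathbb P(A)$ and $s=D/d$.

1. *Counting visits.* Let $w^{(t)}$ be $w$ with its first $t$ letters removed. Let $f_t(x)$ be the probability that the output from state $x$ begins with $w^{(t)}$.

Suppose that $w^{(j)}$ is a prefix of $w^{(i)}$ for some $0\le i<j<D$. Consider the generator that runs through the states $0,\ldots,j-1$, emitting the first $j$ letters of $w$, and then returns to state $i$. It emits $w$ with certainty and has fewer than $D$ states, which is impossible. The events defining $f_0(x),\ldots,f_{D-1}(x)$ are therefore disjoint, so $\sum_{t<D}f_t(x)\le1$.

For a stopping time $\tau$, let $B_\tau$ be the event that $\tau<\infty$ and that the first $\tau$ letters emitted form a prefix of $w$. The Markov property gives

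$$\sum_{t<D}\mathbb P(A,\ t\ge\tau,\ X_t=x)\le\sum_{t<D}\mathbb P(B_\tau)f_t(x)\le\mathbb P(B_\tau). \tag{5.1}$$

Taking $\tau=0$ and summing over $x$ yields $ps\le1$. We must show that $ps\le1/e+82/s$, so we may assume that $s\ge100$ and $ps>1/e$. Choose a state $x$ whose number $V$ of visits before time $D$ satisfies

$$\mathbb E(V;A)\ge ps. \tag{5.2}$$

2. *Most excursions emit powers of one word.* Let $n=\lfloor s/10\rfloor\ge0.09s$, and let $\tau$ be the time of visit number $2n+1$ to $x$. The first $2n$ visits contribute at most $2np\le1/5$ to $\mathbb E(V;A)$. By (5.1) and (5.2), $\mathbb P(B_\tau)\ge1/e-1/5>1/6$.

Let $\nu$ be the subprobability law of the word emitted during an excursion from $x$ to $x$. Let $\kappa$ be the $\nu\times\nu$-measure of the set of commuting pairs. The words $zz'$ and $z'z$ can both be prefixes of a given word only if they are equal. By symmetry, two successive excursions therefore emit a prefix of a given word with probability at most $(1+\kappa)/2$. Applying this $n$ times gives

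$$\tfrac16<\mathbb P(B_\tau)\le\Big(\frac{1+\kappa}2\Big)^n\le e^{-n(1-\kappa)/2},$$

so $1-\kappa\le3.6/n\le40/s$.

Write $u^+=\{u,u^2,\ldots\}$. Then $\kappa=\sum_u\nu(u^+)^2$, where the sum is over primitive words. Some primitive $u$ therefore satisfies

$$c:=\nu(u^+)\ge\kappa\ge1-40/s. \tag{5.3}$$

Call an excursion *good* if it emits a word in $u^+$.

If $c=1$, the output from $x$ is $u^\infty$. At most one of the words $w^{(t)}$, $t<D$, is a prefix of $u^\infty$, so $V\le1$ almost surely on $A$. This contradicts (5.2). Hence $c<1$.

3. *The first run of good excursions.* Let $\sigma$ be the time of the first visit to $x$. Condition on the history up to $\sigma$, on the event $B_\sigma\cap\{\sigma<D\}$. Let $N$ be the number of consecutive good excursions that follow, so that $\mathbb P(N=j)=(1-c)c^j$.

Let $\Lambda$ be the length of the longest common prefix of $u^\infty$ and the output after time $\sigma$. Then $\Lambda=Y_1+\cdots+Y_N+R$, where the $Y_i$ are the lengths of good excursions and $R\in[0,\infty]$ depends only on the output after them. As in Lemma 3.1, $N$ may be taken independent of $(R,Y_1,Y_2,\ldots)$. Given the latter, at most one value of $N$ yields a prescribed finite value $\ell$ of $\Lambda$. Thus

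$$\mathbb P(\Lambda=\ell)\le1-c,\qquad\mathbb E(N;\Lambda=\ell)\le1/e. \tag{5.4}$$

If $w^{(\sigma)}$ is a prefix of $u^\infty$, then step 1 shows that $\sigma+|u|\ge D$. In this case none of the $N$ returns occurs before time $D$. Otherwise, let $\ell$ be the length of the longest common prefix of $w^{(\sigma)}$ and $u^\infty$. Then $A$ implies $\Lambda=\ell$. In either case, the $N$ returns contribute at most $1/e$ to the conditional expectation of $V$ on $A$.

4. *Later visits.* Let $\tau_1<\tau_2$ be the times of the next two visits to $x$ after this run. The excursion ending at $\tau_1$ emits a word $z\notin u^+$. The probability that the excursion starting at $\tau_1$ is not good is at most $1-c$.

Suppose that it is good and that $B_{\tau_2}$ occurs. Then, for some $i\ge0$, the word $u^izu$ is a prefix both of $w^{(\sigma)}$ and of the output after $\sigma$. Since $u$ is primitive and $z\notin u^+$, this word is not a prefix of $u^\infty$. So we are in the second case of step 3, and $\Lambda=\ell$. It follows from (5.4) that $\mathbb P(B_{\tau_2})\le2(1-c)$.

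By (5.1), the visits from time $\tau_2$ on contribute at most $2(1-c)$ to $\mathbb E(V;A)$. The visits at $\sigma$ and $\tau_1$ contribute at most $2p\le2/s$. Combining these estimates with step 3, (5.2) and (5.3), we obtain

$$ps\le\frac1e+\frac2s+\frac{80}s.\qquad□$$

REMARK 5.1. For $D\ge d$, (2.1) and (3.2) show that the word $0^{D-1}1$ can be emitted with probability at least $d/(e(D+d))$. Thus no word of complexity $D$ does better than this one by more than a factor $1+O(d/D)$. Whether that factor can be removed, as Vieira and Budroni (2022) conjecture, is not decided here.
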